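\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{A short proof of the approximation bound\\ for Stackelberg network pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A leader sets tolls on $m_T$ arcs of a network and collects those that lie on a follower's shortest path. Roch, Savard and Marcotte showed that the optimal revenue can be approximated in polynomial time within a factor $\alpha(m_T)\le\frac12\log_2 m_T+1$, which is exactly the gap of a natural relaxation. We give a short proof of this theorem, with the same factor. We first show that if doubling a uniform toll raises the follower's cost by $\Delta$, then the leader can earn $2\Delta$. The theorem then follows from a telescoping sum. The resulting algorithm needs no recursion and solves only $O(\log m_T)$ shortest path problems.
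\end{abstract}

\section{Introduction}

This paper is concerned with the toll setting problem of Labb\'e, Marcotte and Savard~\cite{LMS}, in its single-commodity form \textsc{MaxToll}. Our aim is to derive its known approximation guarantee, without any loss, from elementary properties of shortest paths.

The guarantee is due to Roch, Savard and Marcotte~\cite{RSM}. Their proof characterizes the tolls under which a given path is shortest, fixes these tolls greedily, and extracts an interlacing sequence of saturated toll-free subpaths. The odd and even members of this sequence define two new paths, which are explored recursively, and an induction yields the factor $\alpha(m_T)\le\frac12\log_2 m_T+1$. The same authors proved that the problem is strongly NP-hard, a separate result that we do not revisit. It was strengthened by Joret~\cite{Joret}, and then by Briest and Khanna~\cite{BK} and Chalermsook, Laekhanukit and Nanongkai~\cite{CLN}.

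A simpler route to a logarithmic factor is to charge the same toll on every toll arc. This was analyzed for spanning trees by Cardinal et al.~\cite{Cardinal}, and for general followers by Briest, Hoefer and Krysta~\cite{BHK} and Balcan, Blum and Mansour~\cite{BBM}, who draw the toll from a geometric sequence. However, uniform tolls cannot give the theorem of~\cite{RSM}. Their worst-case factor is the harmonic number $H_{m_T}\sim\ln m_T$ (see~\cite{BHK}), whereas $\frac12\log_2 m_T\approx0.72\ln m_T$.

In this paper, we show that one additional shortest path computation closes this gap. The ingredients have precedents. The geometric sequence of uniform tolls comes from~\cite{BBM,BHK}. The idea of gaining the factor $\frac12$ by comparing one path with two others comes from~\cite{RSM}, and a related comparison between payments and the cost of an extra unit of flow appears in the path auctions of Immorlica et al.~\cite{IKNS}. We obtain the two paths by the arc reversal technique of network flow theory, as in Suurballe~\cite{Suurballe}. What we believe to be new is the doubling inequality (Theorem~\ref{thm:reprice}) and the observation that it telescopes to exactly $\alpha(m_T)$. These two steps replace the characterization, the greedy procedure, the interlacing sequence and the induction. The algorithm they produce differs from that of~\cite{RSM} and has a better running time bound.

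Section~\ref{sec:model} recalls the model and the factor $\alpha$. Section~\ref{sec:algorithm} presents the algorithm and Section~\ref{sec:analysis} analyzes it. The guarantee is established in Theorems~\ref{thm:reprice} and~\ref{thm:main}, and no result of~\cite{RSM} is used.

\section{The model and the approximation factor}\label{sec:model}

\subsection{The model}

Let $G=(V,A)$ be a directed multigraph on $n$ vertices, with origin $s$, destination $t\ne s$ and nonnegative integer arc costs $c$. A set $A_T\subseteq A$ of $m_T\ge1$ \emph{toll arcs} is given, and the other arcs are \emph{toll-free}. We assume that there is a toll-free $s$--$t$ path, and we discard the vertices that cannot be reached from $s$. Paths are simple. We write $w(P)$ for the sum of an arc function $w$ over a path $P$, and $m_T^P$ for the number of toll arcs of $P$.

A \emph{solution} of \textsc{MaxToll} is a pair $(T,P)$, where the toll vector $T\ge0$ vanishes outside $A_T$ and $P$ is a shortest $s$--$t$ path for $c+T$. Its \emph{revenue} is $T(P)$, and $OPT$ denotes the largest possible revenue.

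For $p\ge0$, let $c_p$ be obtained from $c$ by adding the \emph{uniform toll} $p$ to every toll arc, so that $c_p(P)=c(P)+p\,m_T^P$. Let $\LL_p$ be the distance from $s$ to $t$ for $c_p$, and let $\LL_\infty$ be the least cost of a toll-free $s$--$t$ path. Every solution satisfies $c(P)+T(P)\le\LL_\infty$, and therefore
\begin{equation}\label{eq:upper}
T(P)\ \le\ B(P):=\LL_\infty-c(P)\ \le\ LP:=\LL_\infty-\LL_0 .
\end{equation}
Thus $OPT\le LP$. This argument remains valid when negative tolls are allowed.

\subsection{The approximation factor}

Let $\alpha$ interpolate the function $\frac12\log_2x+1$ linearly between consecutive powers of two:
\begin{equation}\label{eq:alpha}
\alpha(x)=\frac k2+\frac{x}{2^k}\qquad\text{for } 2^{k-1}\le x\le 2^k,\quad k=1,2,\ldots
\end{equation}
Since the logarithm is increasing and concave, so is $\alpha$, and $\alpha(x)\le\frac12\log_2x+1$.

On the integers this is the exact factor of~\cite{RSM}, which is defined there by $\alpha(1)=1$ and
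\begin{equation}\label{eq:recursion}
\alpha(m)=\tfrac12\max\{1+\alpha(i)+\alpha(j)\ :\ i,j\ge1,\ i+j\le m\},\qquad m\ge2 .
\end{equation}
Indeed, the function~\eqref{eq:alpha} satisfies $\frac12(1+\alpha(i)+\alpha(j))\le\frac12+\alpha(m/2)=\alpha(m)$, by concavity and monotonicity. Equality holds for $i=\lfloor m/2\rfloor$ and $j=\lceil m/2\rceil$, because $\alpha$ is affine between consecutive integers.

\section{Approximation algorithm}\label{sec:algorithm}

\subsection{Preliminaries: potentials}

Consider a network with real arc lengths $w$ in which every vertex is reachable from $s$. A function $\pi$ on the vertices is a \emph{potential} if $\pi(v)-\pi(u)\le w(e)$ for every arc $e=(u,v)$. The arc is \emph{tight} if equality holds. We use two textbook facts.
\begin{itemize}
\item[(a)] Given a potential, no cycle has negative length, and every path of tight arcs is shortest. (Sum the inequalities along a cycle or a competing path.)
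\item[(b)] If no cycle has negative length, then the distances from $s$ form a potential, for which the arcs of every shortest path from $s$ are tight.
\end{itemize}

\subsection{High-level description of the algorithm}

Algorithm \textsc{DoubleToll} (Figure~\ref{fig:main}) starts from a path $P_0$, normally a shortest path at zero tolls, and aims at the revenue $R=B(P_0)/\alpha(m_T^{P_0})$. It first tries the uniform toll $R$. Failing that, it selects among the uniform tolls $R/2,R/4,\ldots$ the one whose doubling costs the follower most, and passes it to the subroutine \textsc{Reprice}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm} \textsc{DoubleToll}

\textbf{Input:} an $s$--$t$ path $P_0$ with $B(P_0)>0$ (hence $m_T^{P_0}\ge1$)

\textbf{Output:} a solution $(T,P)$
\begin{itemize}
\item Set $m:=m_T^{P_0}$, $k:=\lfloor\log_2m\rfloor+1$ and $R:=B(P_0)/\alpha(m)$
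\item If $\LL_R<\LL_\infty$, return the uniform toll $R$ and a shortest $s$--$t$ path for $c_R$
\item Else choose $p\in\{R/2,\,R/4,\ldots,R/2^k\}$ maximizing $\LL_{2p}-\LL_p$, and return \textsc{Reprice}$(p)$
\end{itemize}
\end{minipage}}
\caption{Algorithm \textsc{DoubleToll}}\label{fig:main}
\end{figure}

\subsection{Repricing a shortest path}

Procedure \textsc{Reprice} (Figure~\ref{fig:reprice}) takes the follower's path at the uniform toll $p$ and raises the tolls towards $2p$ while keeping that path shortest. The new tolls are read off the distances in an auxiliary network.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm} \textsc{Reprice}

\textbf{Input:} a number $p\ge0$

\textbf{Output:} a solution $(T,P)$
\begin{itemize}
\item Let $P$ be a shortest $s$--$t$ path for $c_p$
\item Form the network $H$: take $G$ with lengths $c_{2p}$ and, for every arc $e=(u,v)$ of $P$, add a \emph{reverse arc} $(v,u)$ of length $-c_p(e)$
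\item Compute the distances $\pi$ from $s$ in $H$
\item Set $T(e):=\pi(v)-\pi(u)-c(e)$ on each toll arc $e=(u,v)$ of $P$, and $T(e):=2p$ on the other toll arcs
\item Return $(T,P)$
\end{itemize}
\end{minipage}}
\caption{Algorithm \textsc{Reprice}}\label{fig:reprice}
\end{figure}

\begin{theorem}\label{thm:reprice}
For every $p\ge0$, \textsc{Reprice}$(p)$ returns a solution with revenue
\[
T(P)\ \ge\ 2\,(\LL_{2p}-\LL_p).
\]
\end{theorem}

\noindent\emph{Proof:} We first check that $(T,P)$ is a solution. The distances from $s$ in $G$ for $c_p$ form a potential on $H$, because $c_p\le c_{2p}$ and the arcs of $P$ are tight for $c_p$. By (a) and~(b), $\pi$ is well defined and is a potential on $H$. Applied to an arc $e=(u,v)$ of $P$ and to its reverse, this gives
\[
c_p(e)\ \le\ \pi(v)-\pi(u)\ \le\ c_{2p}(e).
\]
If $e$ is a toll arc, this says that $p\le T(e)\le2p$. If $e$ is toll-free, it says that $\pi(v)-\pi(u)=c(e)$. Outside $P$ we have $c+T=c_{2p}$. Hence $\pi$ is a potential on $G$ for $c+T$, and every arc of $P$ is tight. So $P$ is shortest for $c+T$, and $c(P)+T(P)=\pi(t)$.

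Next we claim that
\begin{equation}\label{eq:two}
c_{2p}(P)+\pi(t)\ \ge\ 2\LL_{2p}.
\end{equation}
Let $Q$ be a shortest $s$--$t$ path in $H$. Pool the arcs of $P$ and $Q$, counted with multiplicity. Their total length in $H$ is the left-hand side of~\eqref{eq:two}. Delete each reverse arc of $Q$ together with the arc $e$ of $P$ that it reverses. Such a pair has length $c_{2p}(e)-c_p(e)\ge0$, so the total does not increase. What remains is a multiset of arcs of $G$ in which outdegree minus indegree is $2$ at $s$, $-2$ at $t$ and $0$ elsewhere. A walk from $s$ along unused arcs cannot get stuck before reaching $t$, and once its arcs are removed, neither can a second one. Each of these two walks has length at least $\LL_{2p}$, and any leftover arcs have nonnegative length. This proves~\eqref{eq:two}.

Finally, since $c(P)+c_{2p}(P)=2c_p(P)=2\LL_p$, we obtain
\[
T(P)=\pi(t)-c(P)\ \ge\ 2\LL_{2p}-c_{2p}(P)-c(P)=2\,(\LL_{2p}-\LL_p).
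\]
\qed

\subsection{A detailed example}

Take three toll arcs $(s,v_1)$, $(v_1,v_2)$, $(v_3,t)$ of cost $0$, and five toll-free arcs $(s,v_1)$, $(v_1,t)$, $(v_1,v_3)$, $(v_2,t)$, $(v_2,v_3)$ of respective costs $42$, $35$, $14$, $14$, $0$. Then
\[
\LL_p=\min\{p,\,42\}+\min\{2p,\ p+14,\ 35\}.
\]
The path $P_0$ of cost $0$ has three toll arcs, so $LP=77$, $k=2$, $\alpha(3)=7/4$ and $R=44$. No uniform toll earns more than $42$.

From $\LL_{44}=77$, $\LL_{22}=57$ and $\LL_{11}=33$, the algorithm selects $p=11$, for which $P=P_0$. The distances in $H$ to $v_1,v_2,v_3,t$ are $22,36,36,50$, where $v_2$ is reached through the reverse arc $(v_3,v_2)$. The tolls are therefore $22$, $14$ and $14$. They earn $50$, which exceeds both $2(57-33)=48$ and the target $R$.

\section{Analysis of the algorithm}\label{sec:analysis}

\subsection{Approximation bound}

\begin{theorem}\label{thm:main}
For every $s$--$t$ path $P_0$ with $B(P_0)>0$, \textsc{DoubleToll} returns a solution with revenue at least $R=B(P_0)/\alpha(m_T^{P_0})$.
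\end{theorem}

\noindent\emph{Proof:} If $\LL_R<\LL_\infty$, a shortest path for $c_R$ contains a toll arc and so pays at least $R$. Otherwise $\LL_R=\LL_\infty$. The $k$ differences $\LL_{2p}-\LL_p$ examined by the algorithm then add up to
\[
\LL_R-\LL_{R/2^k}\ \ge\ \LL_\infty-c(P_0)-\frac{mR}{2^k}
=\Big(\alpha(m)-\frac m{2^k}\Big)R=\frac{kR}2 .
\]
The largest of them is at least $R/2$, and Theorem~\ref{thm:reprice} gives a revenue of at least $R$.
\qed

The main result of~\cite{RSM} (Corollary~2 of the arXiv version) follows at once. We may assume that $LP>0$, since zero tolls are optimal otherwise.

\begin{corollary}\label{cor:main}
Let $P_0$ be a shortest $s$--$t$ path at zero tolls, and let $APP$ be the revenue of \textsc{DoubleToll}$(P_0)$. Then
\[
APP\ \ge\ \frac{LP}{\alpha(m_T^{P_0})}\ \ge\ \frac{OPT}{\alpha(m_T)}\ \ge\ \frac{OPT}{\frac12\log_2m_T+1}.
\]
This holds even if the optimum is allowed to use negative tolls.
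\end{corollary}

\noindent\emph{Proof:} Apply Theorem~\ref{thm:main} with $B(P_0)=LP$. Then use~\eqref{eq:upper} and the properties of $\alpha$ noted after~\eqref{eq:alpha}.
\qed

\noindent\textbf{Remark.} The tolls can be made integral at no loss. Given a solution $(T,P)$, let $\pi$ denote the distances from $s$ for $c+T$. Charge $\lceil\pi(v)\rceil-\lceil\pi(u)\rceil-c(e)$ on each toll arc $e=(u,v)$ of $P$, and round the other tolls up. As $c$ is integral, the new tolls are nonnegative and $\lceil\pi\rceil$ is a potential for which $P$ is tight. The revenue becomes $\lceil T(P)\rceil$.

\subsection{Tightness of the approximation}

No factor smaller than $\alpha$ can be guaranteed with respect to $LP$. This was shown in~\cite{RSM}. For completeness we include their construction and argument, with costs halved.

\begin{theorem}
For every $m\ge1$, some instance with $m$ toll arcs has $LP/OPT=\alpha(m)$.
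\end{theorem}

\noindent\emph{Proof:} We build an acyclic network $Z(m)$ with $\LL_0=0$, $\LL_\infty=\alpha(m)$ and $OPT\le1$. Its costs are rational and can be scaled to integers, after which Corollary~\ref{cor:main} gives equality.

The network $Z(1)$ is a toll arc of cost $0$ in parallel with a toll-free arc of cost $1$. For $m\ge2$, put $i=\lfloor m/2\rfloor$ and $j=\lceil m/2\rceil$. Place a copy of $Z(i)$ from $s$ to $u$ and a disjoint copy of $Z(j)$ from $v$ to $t$. Add toll-free arcs $(u,v)$, $(s,v)$ and $(u,t)$ of respective costs $0$, $a=\alpha(m)-\alpha(j)$ and $b=\alpha(m)-\alpha(i)$. The equality case of~\eqref{eq:recursion} gives $a+b=1$. By induction, $\LL_0=0$ and $\LL_\infty=\min\{\alpha(m),\,2\alpha(m)-1\}=\alpha(m)$.

If the follower uses $(u,v)$, the tolls paid are at most $a$ before $v$ and at most $b$ after $u$, hence at most $1$ in total. Otherwise the follower crosses only one of the two copies, along a shortest path of that copy, and pays at most $1$ by induction.
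\qed

\subsection{Running time analysis}

The algorithm solves $k+4\le\log_2m_T+5$ shortest path problems: one for $P_0$, one for $\LL_\infty$, one for each of the uniform tolls $R,R/2,\ldots,R/2^k$, and one in $H$. Only $H$ has negative lengths. The distances $\rho$ for $c_p$ are already known and form a potential on $H$, so adding $\rho(u)-\rho(v)$ to the length of each arc $(u,v)$ makes all lengths nonnegative and preserves shortest paths. Dijkstra's algorithm therefore applies throughout. All lengths are integer multiples of $1/(k2^{k-1}+m)$ and have polynomial size.

In the implementation of Fredman and Tarjan~\cite{FT}, each run takes $O(|A|+n\log n)$ operations. The total is $O\big((|A|+n\log n)\log(m_T+1)\big)$, compared with $O(m_T(m_T^3+n^2))$ in~\cite{RSM}.

\section{Concluding remarks}

The network structure is used only in Theorem~\ref{thm:reprice}. For an arbitrary follower, the uniform toll $p$ earns $c_{2p}(P)-c_p(P)\ge\LL_{2p}-\LL_p$. For a follower who buys a path, repricing doubles this lower bound, which accounts for the coefficient $\frac12$ of the logarithm.

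The proof also shows how little nonuniformity is needed. A single toll level guarantees only $LP/H_{m_T}$. The tolls returned by \textsc{DoubleToll} are all within a factor of two of one another, and they already guarantee $LP/\alpha(m_T)$, which is the best possible worst-case bound for arbitrary tolls.

\end{document}
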